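# The adjugate as a gradient: a short proof of Shirokov's formulas in Clifford algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shirokov gave basis-free recursive and explicit formulas for the characteristic polynomial, determinant, adjugate and inverse in a Clifford algebra of any dimension. His proof transfers two theorems about matrices to the algebra, using an explicit matrix model and the generalized Pauli theorem. We prove all the formulas in about a page by differentiating the identity $\operatorname{Det}(VW)=\operatorname{Det}V\operatorname{Det}W$ inside the algebra. We use no matrix model, no matrix trace and no Pauli theorem. We do not assume the Cayley–Hamilton theorem, Newton's identities or the Faddeev–LeVerrier algorithm.

## 1. The theorem

Let $n=p+q\ge1$ and $N=2^{\lceil n/2\rceil}$, so that $N$ is even. The Clifford algebra $C\ell_{p,q}$ has anticommuting generators $e_1,\dots,e_n$, of which $p$ square to $1$ and $q$ square to $-1$. We work in $\mathcal A=\mathbb C\otimes C\ell_{p,q}$, which covers both the real and the complex case.

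The ordered products $e_A$, for $A\subseteq\{1,\dots,n\}$, form a basis of $\mathcal A$, with $e_\varnothing=1$. The *scalar part* $\langle X\rangle$ is the coefficient of $1$ in $X$. Since $\langle e_A^{-1}e_B\rangle=\delta_{AB}$, the bilinear form $\langle XY\rangle$ is nondegenerate.

We use the definitions of [1]. Let $\beta$ be any isomorphism of $\mathcal A$ onto $\operatorname{Mat}(N,\mathbb C)$ if $n$ is even, or onto the block diagonal matrices with two blocks of size $N/2$ if $n$ is odd. Put

$$
\operatorname{Det}V=\det\beta(V),\qquad \operatorname{Adj}V=\beta^{-1}\bigl(\operatorname{adj}\beta(V)\bigr).
$$

The complete Bell polynomials are $B_0=1$ and

$$
B_k(x_1,\dots,x_k)=k!\sum_{j_1+2j_2+\dots+kj_k=k}\ \prod_{i=1}^k\frac1{j_i!}\Bigl(\frac{x_i}{i!}\Bigr)^{j_i}.
$$

In other words, $B_k/k!$ is the coefficient of $z^k$ in $\prod_{i\ge1}\exp(x_iz^i/i!)$.

**Theorem** (Shirokov [1, Theorem 4]). *Let $U\in\mathcal A$, and define*

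$$
U_{(1)}=U,\qquad C_{(k)}=\frac Nk\langle U_{(k)}\rangle,\qquad U_{(k+1)}=U\bigl(U_{(k)}-C_{(k)}\bigr).
$$

**(a)** *We have*

$$
\operatorname{Det}(\lambda-U)=\lambda^N-C_{(1)}\lambda^{N-1}-\dots-C_{(N)},
$$

$$
\operatorname{Adj}U=C_{(N-1)}-U_{(N-1)},\qquad 
\operatorname{Det}U=-C_{(N)}=-U_{(N)}=U\operatorname{Adj}U.
$$

*The element $U$ is invertible if and only if $\operatorname{Det}U\ne0$, and then $U^{-1}=\operatorname{Adj}U/\operatorname{Det}U$.*

**(b)** *Put $S_{(j)}=(-1)^{j-1}N(j-1)!\,\langle U^j\rangle$ and $b_k=B_k(S_{(1)},\dots,S_{(k)})$. Then*

$$
C_{(k)}=\frac{(-1)^{k+1}}{k!}\,b_k\quad(1\le k\le N),\qquad 
\operatorname{Det}U=\frac{b_N}{N!},
$$

$$
\operatorname{Adj}U=\sum_{k=0}^{N-1}\frac{(-1)^{N+k-1}}{k!}\,b_k\,U^{N-k-1}.
$$

## 2. Previous proofs and what is new

Formulas for the inverse were known for $n\le5$ (see Hitzer and Sangwine [2]) and for $n=6$ (Acus and Dargys [3]). Shirokov [1] treated all $n$. His proof, the simplest I know of in the literature, has four ingredients:

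1. A matrix model of $\mathcal A$, built by recursion on $n$, in which the trace equals $N\langle\,\cdot\,\rangle$.
2. The generalized Pauli theorem, with an extra block computation for odd $n$, to show that trace and determinant do not depend on the model [1, Lemmas 8 and 9].
3. The Faddeev–LeVerrier theorem for matrices, which is quoted and which contains the Cayley–Hamilton theorem.
4. The Bell polynomial formula for the characteristic polynomial of a matrix, also quoted.

Prodanov [4] applies the matrix algorithm to a real representation of size $2^n$, and then needs a separate argument to reduce $2^n$ steps to $N$. The recent paper [5] takes the recursion as the definition of the determinant and refers to [1] for the matrix description.

**What is new** here is the proof. We introduce the adjugate as the *gradient* of $\operatorname{Det}$ with respect to the form $N\langle XY\rangle$. It is then automatically an $\mathcal A$-valued polynomial of degree $N-1$, and the analogue of Jacobi's derivative formula holds by definition. One differentiation of the product rule shows that this gradient inverts its argument up to the factor $\operatorname{Det}$. Parts (a) and (b) follow by reading off coefficients.

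None of the four ingredients above is used. The lemmas on which [1] builds become consequences of the theorem. The proof also characterizes $\operatorname{Det}$ by three formal properties.

The individual devices are classical. Differentiating a multiplicative form is standard in the theory of norms on algebras; see McCrimmon [6]. Our gradient is, up to the factor $N$, the multivector derivative of Hestenes and Sobczyk [7]. The sign argument in Step 1 is the familiar one for traces of gamma matrices. The comparison of coefficients in Step 2 is the one used in the usual proofs for matrices; see Grinberg [8]. No result from these sources is assumed.

## 3. Proof of the theorem

We use three properties of $\operatorname{Det}$.

- **(H)** It is a homogeneous polynomial of degree $N$ in the coordinates, and $\operatorname{Det}1=1$.
- **(M)** $\operatorname{Det}(VW)=\operatorname{Det}V\operatorname{Det}W$.
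- **(E)** If $n$ is odd and $\omega=e_1\cdots e_n$, then $\operatorname{Det}(1+s\omega)$ is an even function of $s$.

The first two are immediate. For (E), the element $\omega$ is central, so $\beta(\omega)=\operatorname{diag}(xI,yI)$ for some scalars $x,y$. Since $\omega^2$ is a scalar and $\omega$ is not, $y=-x$. Hence $\operatorname{Det}(1+s\omega)=(1-x^2s^2)^{N/2}$.

For $V=\sum_Av_Ae_A$, define the gradient

$$
G(V)=\frac1N\sum_A\frac{\partial \operatorname{Det}V}{\partial v_A}\,e_A^{-1}.
$$

It is a homogeneous polynomial of degree $N-1$, and for all $X\in\mathcal A$,

$$
\frac{d}{ds}\Big|_{s=0}\operatorname{Det}(V+sX)=N\langle G(V)X\rangle. \tag{1}
$$

### Step 1. The gradient is the adjugate

We first claim that

$$
\frac{d}{ds}\Big|_{s=0}\operatorname{Det}(1+sX)=N\langle X\rangle. \tag{2}
$$

Both sides are linear in $X$, so we may take $X=e_A$. For $X=1$, use $\operatorname{Det}(1+s)=(1+s)^N$.

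For $A\neq\varnothing$, it suffices to show that $\operatorname{Det}(1+se_A)$ is even in $s$. Choose $a\in A$ if $|A|$ is even, and $a\notin A$ if $|A|$ is odd. This is possible except in the case covered by (E). Then $e_a$ anticommutes with $e_A$, so

$$
e_a(1+se_A)e_a^{-1}=1-se_A.
$$

By (M), conjugate elements have the same determinant. This proves (2).

Now differentiate $\operatorname{Det}(V+sVX)=\operatorname{Det}V\cdot\operatorname{Det}(1+sX)$ at $s=0$. By (1) and (2), we get $\langle G(V)VX\rangle=\operatorname{Det}V\cdot\langle X\rangle$ for all $X$. Nondegeneracy gives

$$
G(V)\,V=\operatorname{Det}V. \tag{3}
$$

Multiply (3) on the right by $\operatorname{Adj}V$, use $V\operatorname{Adj}V=\operatorname{Det}V$, and cancel the nonzero polynomial $\operatorname{Det}V$. This shows that $G(V)=\operatorname{Adj}V$ for all $V$, including singular $V$.

### Step 2. The recursion

Write $\operatorname{Det}(\lambda-U)=\lambda^N-\sum_{k=1}^Nc_k\lambda^{N-k}$. By homogeneity, we have expansions

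$$
D(t):=\operatorname{Det}(1-tU)=1-\sum_{k=1}^Nc_kt^k,\qquad 
Q(t):=G(1-tU)=\sum_{k=0}^{N-1}Q_kt^k.
$$

Since $N$ is even, their top coefficients are

$$
-c_N=\operatorname{Det}(-U)=\operatorname{Det}U,\qquad Q_{N-1}=G(-U)=-G(U). \tag{4}
$$

At $V=1-tU$, equations (3) and (1) read

$$
Q(t)(1-tU)=D(t),\qquad D'(t)=-N\langle Q(t)U\rangle. \tag{5}
$$

Set $Q_N=0$ and compare coefficients in (5):

$$
Q_0=1,\qquad Q_k=Q_{k-1}U-c_k,\qquad c_k=\frac Nk\langle Q_{k-1}U\rangle\qquad(1\le k\le N).
$$

Thus each $Q_k$ is a polynomial in $U$ and commutes with $U$. These equations are the recursion of the theorem: by induction on $k$,

$$
Q_{k-1}U=U_{(k)},\qquad c_k=C_{(k)},\qquad Q_k=U_{(k)}-C_{(k)}.
$$

The formulas in (a) now follow from (4) and $Q_N=0$.

If $\operatorname{Det}U\ne0$, then $G(U)/\operatorname{Det}U$ commutes with $U$ and is its inverse by (3). Conversely, if $U$ is invertible, then $\operatorname{Det}U\operatorname{Det}(U^{-1})=1$. This proves (a).

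### Step 3. The explicit formulas

In formal power series, the first equation in (5) says that $Q(t)=D(t)\sum_{j\ge0}U^jt^j$. The second then becomes

$$
D'(t)=-N\,D(t)\sum_{j\ge1}\langle U^j\rangle t^{j-1}.
$$

Since $D(0)=1$,

$$
D(t)=\exp\Bigl(-N\sum_{j\ge1}\langle U^j\rangle\frac{t^j}{j}\Bigr)
=\exp\Bigl(\sum_{j\ge1}S_{(j)}\frac{(-t)^j}{j!}\Bigr)
=\sum_{k\ge0}b_k\frac{(-t)^k}{k!}.
$$

The coefficient of $t^k$ gives the formula for $C_{(k)}$, and the case $k=N$ gives the formula for $\operatorname{Det}U$. By (4), the coefficient of $t^{N-1}$ in $Q(t)=D(t)\sum_jU^jt^j$ gives

$$
-\operatorname{Adj}U=\sum_{k=0}^{N-1}\frac{(-1)^k}{k!}\,b_k\,U^{N-1-k}.
$$

As $N$ is even, this is the last formula in (b). ∎

## 4. Complements

The proof of the theorem is complete. This section recovers the accompanying statements of [1] and shows that no work is hidden in the existence of $\beta$.

### The supporting lemmas of [1]

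The formulas in (a) do not mention $\beta$. Hence the characteristic polynomial, determinant and adjugate do not depend on $\beta$, and they are real when $U\in C\ell_{p,q}$. The case $k=1$ gives $\operatorname{tr}\beta(U)=N\langle U\rangle$.

By (b), the coefficients $C_{(k)}$ depend only on the numbers $\langle U^j\rangle$. These numbers, and hence all $C_{(k)}$, are unchanged when $U$ is replaced by its reversion or its grade involution.

### Other forms of the formulas

Let $r=\lfloor\log_2n\rfloor+1$. For $1\le j\le r$, the conjugation $\vartriangle_j$ of [1] negates the grades whose $j$-th binary digit from the right is $1$. Every nonzero grade has such a digit, so

$$
\langle\,\cdot\,\rangle=\prod_{j=1}^r\frac{\mathrm{id}+\vartriangle_j}{2}.
$$

Thus all the formulas can be written using only linear combinations, products and these conjugations.

Differentiating the generating function of the Bell polynomials gives $B_k=\sum_{j=1}^k\binom{k-1}{j-1}x_jB_{k-j}$. This is also the first-row expansion of the determinant used in [1] as a second definition of $B_k$, so the two definitions agree.

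### The classification of Clifford algebras is not needed

The isomorphism $\beta$ appears in the theorem because it is part of the definition of $\operatorname{Det}$ in [1]. One can instead define $\operatorname{Det}$ by (H), (M) and (E).

**Proposition.** *Exactly one function $F:\mathcal A\to\mathbb C$ satisfies* (H), (M) *and* (E). *The theorem holds with $F$ in place of $\operatorname{Det}$ and its gradient in place of $\operatorname{Adj}$.*

*Proof, without using $\beta$.* Apart from the identification of $G$ with the matrix adjugate, Steps 1–3 use only (H), (M) and (E). They therefore apply to any such $F$. In particular $F(U)=-C_{(N)}$, which proves uniqueness.

For existence, let $m=\lceil n/2\rceil$. Let $\mathcal B\supseteq\mathcal A$ be the complex Clifford algebra on $2m$ generators, obtained by adjoining $e_{n+1}$ with $e_{n+1}^2=1$ if $n$ is odd.

Right multiplications by $e_1e_2,\ e_3e_4,\dots,e_{2m-1}e_{2m}$ commute, and each has square $\pm1$. They split $\mathcal B$ into $2^m$ joint eigenspaces, each of which is a left ideal. Right multiplication by $e_{2j}$ is invertible and changes the sign of the $j$-th eigenvalue only. So all these spaces have the same dimension, $4^m/2^m=N$.

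For $V\in\mathcal B$, let $F(V)$ be the determinant of left multiplication by $V$ on one of these spaces. Then (H) and (M) hold on $\mathcal B$, and hence on $\mathcal A$. For odd $n$, conjugation by $e_{n+1}$ sends $\omega$ to $-\omega$, which gives (E). ∎
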